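\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\Heis}{\mathbf{H}^{n}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp threshold for PAM on Heisenberg groups]{The sharp solvability threshold for the parabolic Anderson model on Heisenberg groups}
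\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic Anderson model on the Heisenberg group $\Heis$, driven by a Gaussian noise with time covariance $|t|^{-\zeta}$, $0<\zeta<1$, and space covariance $(-\Delta)^{-2\alpha}$, $0<\alpha<\frac{n+1}2$. We prove that the model is solvable if and only if $\alpha>\frac{n-1+\zeta}{2}$. In this range the mollified solutions converge, after an explicit renormalization, to the unique global solution of a pathwise equation. Renormalization can be omitted exactly when $\alpha>\frac{n+\zeta}2$. For $\alpha\le\frac{n-1+\zeta}{2}$, critical value included, no deterministic normalization of the positive mollified solutions has a nonzero limit, even in law and in the sense of distributions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The parabolic Anderson model on Heisenberg groups is a test case for the effect of sub-Riemannian geometry on random systems. Baudoin, Ouyang, Tindel and Wang \cite{BOTW} solved it in the It\^o sense for noises which are white in time. Baudoin, Chen, Huang, Ouyang, Tindel and Wang \cite{BCHOTW} then treated noises colored in time by Young integration, and asked what happens for more singular noises.

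This article answers that question for all values of the parameters in \cite{BCHOTW}. We solve the equation in the whole subcritical regime, and we show that there is no limit outside of it. We first fix the geometric setting.

\subsection{Basic facts on Heisenberg groups}
The group $\Heis$ is $\R^{2n}\times\R$ with the product $(v,z)(v',z')=(v+v',z+z'+2\omega(v,v'))$, where $\omega$ is the standard symplectic form. We write $x,y,w$ for its points and $e$ for the identity. Integrals are taken against Lebesgue measure, which is a Haar measure. The dilations are $\delta_\la(v,z)=(\la v,\la^2z)$ and the homogeneous dimension is $Q=2n+2$.

Let $X_1,\dots,X_{2n}$ be the standard left invariant horizontal fields and $\Delta=\sum X_i^2$. Let $d$ be the Carnot--Carath\'eodory distance, which is left invariant and geodesic, and set $|x|=d(e,x)$. The map $\iota(v,z)=(-v,z)$ is an isometric automorphism sending each $X_i$ to $-X_i$.

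The semigroup $P_t=e^{t\Delta/2}$ has a symmetric kernel $p_t(x,y)=p_t(y^{-1}x)$. By \cite[Chapter IV]{VSC},
\begin{equation}\label{gauss}
p_t(x)\ge C^{-1}t^{-Q/2}e^{-C|x|^2/t},\qquad
p_t(x)+t|X_iX_jp_t(x)|\le Ct^{-Q/2}e^{-|x|^2/(Ct)}.
\end{equation}
The associated Brownian motion $B$, started at $x$, has law $\bP_x$ and expectation $\bE_x$. A standard consequence of \eqref{gauss} is
\begin{equation}\label{exit}
\bP_x\big(\diam B([0,t])\ge r\big)\le Ce^{-r^2/(Ct)}.
\end{equation}
For $0<\alpha<\frac{n+1}2$, the kernel of $(-\Delta)^{-2\alpha}$ is $G_{2\alpha}(x)=c_\alpha\int_0^\infty t^{2\alpha-1}p_t(x)\,dt$. It is homogeneous of degree $4\alpha-Q$ and comparable to $|x|^{4\alpha-Q}$.

\subsection{Main results}
Fix $\zeta\in(0,1)$ and $\alpha\in(0,\frac{n+1}2)$. The equation under consideration is
\begin{equation}\label{pam}
\partial_tu=\tfrac12\Delta u+u\,\xi ,
\end{equation}
where $\xi$ is the centered Gaussian noise on $\R\times\Heis$ with covariance
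\[
\E[\xi(t,x)\xi(s,y)]=\cC(t-s,y^{-1}x),\qquad \cC(t,x)=|t|^{-\zeta}G_{2\alpha}(x).
\]
The initial condition $u_0$ is deterministic and continuous, with $|u_0(x)|\le Ce^{C|x|}$. We set
\[
\theta=\alpha-\frac{n-1+\zeta}2 .
\]
Then $\theta<1$ and $\cC(\la^2t,\delta_\la x)=\la^{4\theta-4}\cC(t,x)$. The subcritical regime is $\theta>0$.

A \emph{mollifier} is a product $\rho(t,x)=\rho_1(t)\rho_2(x)$ of smooth compactly supported probability densities, with $\rho_2\circ\iota=\rho_2$. For $\ep\in(0,1]$ let
\[
\xi_\ep(t,x)=\int\xi(t+\ep^2s,x\,\delta_\ep w)\rho(s,w)\,ds\,dw .
\]
The solution of \eqref{pam} with $\xi_\ep$ in place of $\xi$ is
\begin{equation}\label{FK}
v_\ep(t,x)=\bE_x\Big[u_0(B_t)\exp\Big(\int_0^t\xi_\ep(r,B_{t-r})\,dr\Big)\Big].
\end{equation}
Let $\kappa_k$ denote the $k$-th cumulant under $\PP\otimes\bP_e$. For $\theta>0$ our renormalization constant is
\begin{equation}\label{Cep}
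C_\ep=\sum_{2\le k\le1/\theta}\frac1{k!}\,\kappa_k\Big(\int_0^1\xi_\ep(r,B_{1-r})\,dr\Big).
\end{equation}

\begin{theorem}\label{thm1}
Assume that $\alpha>\frac{n-1+\zeta}2$, that is $\theta>0$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=*]
\item As $\ep\to0$, the field $u_\ep=e^{-C_\ep t}v_\ep$ converges in probability, locally uniformly on $[0,\infty)\times\Heis$. The limit $u$ does not depend on the mollifier. It is the unique solution of \eqref{pam} in the pathwise sense of Section \ref{sec3}.
\item If $u_0\ge0$ and $u_0\not\equiv0$, then almost surely $u>0$ on $(0,\infty)\times\Heis$.
\item If $\theta>\frac12$, that is $\alpha>\frac{n+\zeta}2$, then $C_\ep=0$. Otherwise, as $\ep\to0$, we have $C_\ep\asymp\log(1/\ep)$ for $\theta=\frac12$ and $C_\ep\asymp\ep^{4\theta-2}$ for $\theta<\frac12$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Assume that $\alpha\le\frac{n-1+\zeta}2$, and let $u_0\ge0$, $u_0\not\equiv0$. For every compact set $\mathsf K\subset(0,\infty)\times\Heis$ and every $M>0$,
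\[
\lim_{\ep\to0}\ \sup_\nu\ \PP\Big(e^{-M}\le\int v_\ep\,d\nu\le e^M\Big)=0,
\]
where the supremum runs over all finite positive measures $\nu$ on $\mathsf K$.
\end{theorem}

In particular, let $a_\ep(t,x)\ge0$ be any deterministic continuous functions. Taking $\nu=\phi\,a_\ep\,dt\,dx$ with test functions $\phi\ge0$, we see that every subsequential limit in law of $a_\ep v_\ep$ in the sense of distributions is zero. The same holds at a fixed time, or at a fixed point.

We now compare these statements with earlier work.

\begin{enumerate}[wide,labelindent=0pt,label=\textbf{(\roman*)},itemsep=.05in]
\item Theorems 4.7 and 4.16 of \cite{BCHOTW} (arXiv version) assert the existence of a Young solution for $\alpha>\frac{n+1}2-(1-\zeta)$, that is $\theta>\zeta/2$. Theorem \ref{thm1} lowers this bound to $\theta>0$, which is optimal by Theorem \ref{thm2}. Setting formally $\zeta=1$ in our condition gives the It\^o threshold $\alpha>\frac n2$ of \cite{BOTW}.

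Theorem \ref{thm1} also shows that the range in \cite{BCHOTW} needs a correction. For $\zeta/2<\theta\le\frac12$ and positive $u_0$, parts (a)--(c) give $v_\ep(t,x)\to\infty$ for $t>0$, whereas a Young solution would be the limit of $v_\ep$. The discrepancy can be traced to \cite[Proposition 3.8]{BCHOTW}. The blocks used there localize $-\Delta$, rather than its square root, at $2^k$, so the smoothing exponent of $P_t$ has to be doubled. With this change the condition of \cite{BCHOTW} becomes $\theta>\frac12$. Our proofs use no result from that paper.

\item Mayorcas and Singh \cite{MS} extend regularity structures to homogeneous Lie groups. They solve renormalized Anderson equations on compact quotients of Carnot groups in part of the subcritical regime, and point out that the full regime would require a BPHZ theorem on such groups. Proposition \ref{prop-main} plays that role for \eqref{pam}, on the noncompact group.

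In flat space general BPHZ theorems are available \cite{CH,HS}. See \cite{HL,CDOT,De} for the renormalized model on $\R^d$, and \cite{MZ,FMM} for Anderson operators in the full subcritical regime.

\item We know of no earlier result like Theorem \ref{thm2}. Its critical case $\theta=0$ is not a consequence of scaling. Indeed, for the critical noise on $\R^d$, $d\ge3$, which is white in time, Mueller and Tribe \cite{MT} construct nontrivial measure-valued solutions at small coupling. Our proof relies on $\zeta<1$.

\item Several ideas are borrowed. An induction which controls variances by the Poincar\'e inequality and means by renormalization appears in \cite{LOTT,HS}. Operator-valued rough paths come from \cite{GT}, our notion of solution is modeled on \cite{Da}, and Lemma \ref{lem-sew} is a variant of the sewing lemma of \cite{FPM}. We use time-dependent weights as in \cite{HL,BCHOTW} and prove positivity as in \cite{CFG}. Lemma \ref{lem-anti} is in the spirit of the anti-concentration bounds for Gaussian maxima in \cite{CCK}.
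\end{enumerate}

Section \ref{sec2} contains the stochastic estimates. Section \ref{sec3} develops the pathwise theory and proves Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{sec4}.

\medskip\noindent\textbf{Notation.}
The symbols $\PP$, $\E$ and $\|\cdot\|_p$ refer to the noise. Constants $c,C>0$ may change from line to line, and $\asymp$ means comparability up to such constants. Operators are identified with their kernels. We write $D_R=\{(t,x):|t|\le R^2,\ |x|\le R\}$. For the standard Gaussian inequalities used below, see \cite{Bo}.

\section{Renormalized Dyson kernels}\label{sec2}

In this section we expand the propagator of a smooth noise in powers of the noise, and we bound every term uniformly in the smoothing. Here and in Section \ref{sec3} we assume $\theta>0$. We fix $\ga\in(\frac23\theta,\theta)$ so close to $\theta$ that $N_0<1/\ga<N_0+1$, where $N_0=\lfloor1/\theta\rfloor$.

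\subsection{Basic definitions}
A field $\eta$ on $\R\times\Heis$ is called \emph{admissible} if it is smooth, centered and Gaussian, and if its law is invariant under time shifts, left translations and $\iota$. We write $\cC_\eta(t,x)=\E[\eta(t,x)\eta(0,e)]$. The supremum of $|\eta|$ on a unit box has Gaussian tails. Hence a union bound gives a random variable $\Xi$, with moments of all orders, such that
\begin{equation}\label{growth}
|\eta(t,x)|\le\Xi\sqrt{\log(2+|t|+|x|)}\qquad\text{for all }(t,x).
\end{equation}
We measure covariances with the norm
\[
[f]_\ga=\sup_{0<R\le1}R^{2-Q-4\ga}\int_{D_R}|f| .
\]

\begin{lemma}\label{lem-cov}
Let $\xi_\ep$ and $\xi'_{\ep'}$ be built from two mollifiers $\rho,\rho'$, and set $\cC_{\ep,\ep'}(t,x)=\E[\xi_\ep(t,x)\xi'_{\ep'}(0,e)]$. Then $[\cC_{\ep,\ep'}]_\ga$ is bounded, and $[\cC_{\ep,\ep'}-\cC]_\ga\to0$ as $\ep,\ep'\to0$.
\end{lemma}

\begin{proof}
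By homogeneity $\int_{D_R}\cC=CR^{Q-2+4\theta}$. The function $\cC_{\ep,\ep'}$ is the average, against $\rho(s,w)\rho'(s',w')$, of the translates
\[
\cC\big(t+\ep^2s-\ep'^2s',\,(\delta_{\ep'}w')^{-1}x\,\delta_\ep w\big).
\]
Suppose for instance that $\ep'\le\ep$. If $R\ge\ep$, then $\int_{D_R}\cC_{\ep,\ep'}\le\int_{D_{CR}}\cC$. If $R\le\ep$, then on $D_R$ we have $\cC_{\ep,\ep'}\le C\ep^{-Q-2}\int_{D_{C\ep}}\cC\le CR^{4\theta-4}$. Thus $[\cC_{\ep,\ep'}]_\theta\le C$. It follows that the scales $R\le R_0$ contribute at most $CR_0^{4(\theta-\ga)}$ to $[\cC_{\ep,\ep'}-\cC]_\ga$. For the scales $R>R_0$ we use that $\cC_{\ep,\ep'}\to\cC$ in $L^1(D_1)$.
\end{proof}

\begin{definition}
Let $\eta$ be admissible. Set $c_k=\frac1{k!}\kappa_k(\int_0^1\eta(r,B_{1-r})dr)$ for $1\le k\le N_0$. For $s\le t$, the operators $U^k_{s,t}=U^k_{s,t}(\eta)$ are defined by
\begin{equation}\label{defU}
\sum_{k\ge0}\la^kU^k_{s,t}f(x)=\bE_x\Big[f(B_{t-s})\exp\Big(\la\int_s^t\eta(r,B_{t-r})\,dr-(t-s)\sum_{j\le N_0}c_j\la^j\Big)\Big].
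\end{equation}
\end{definition}

Note that $c_1=0$ and $U^0_{s,t}=P_{t-s}$. The kernel $U^k_{s,t}(x,y)$ is obtained by conditioning on $B_{t-s}=y$. It is a polynomial of degree at most $k$ in $\eta$. The Markov property gives Chen's relation and the derivative with respect to $\eta$: for $s<r<t$,
\begin{align}
U^k_{s,t}&=\sum_{i+j=k}U^i_{r,t}U^j_{s,r},\label{chen}\\
\frac{\delta U^k_{s,t}(x,y)}{\delta\eta(r,w)}&=\sum_{i+j=k-1}U^i_{r,t}(x,w)\,U^j_{s,r}(w,y).\label{der}
\end{align}
A term of degree $k$ in the exponential of \eqref{defU} has at least $k/N_0$ factors, each of order $t-s$. Hence, with a constant depending on $\eta$ and $k$,
\begin{equation}\label{crude}
\|U^k_{s,t}(x,y)\|_2\le C_\eta(t-s)^{\lceil k/N_0\rceil}p_{t-s}(x,y),\qquad 0<t-s\le1 .
\end{equation}

\subsection{A cancellation lemma}
We call a kernel \emph{even} if it has the form $K(y^{-1}x)$ with $K\circ\iota=K$, and we write $\bar K=\int K$. An even kernel with $\bar K=0$ acts on the heat kernel like two horizontal derivatives.

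\begin{lemma}\label{lem-cancel}
For every $a\ge1$ there are $a',C$ with the following property. If $K$ is even, $\bar K=0$ and $|K|\le p_{ah}$, then for all $r,r'\ge0$ and $t=r+h+r'$,
\[
|P_rKP_{r'}|\le C\,\frac ht\,p_{a't}.
\]
\end{lemma}

\begin{proof}
If $h\ge t/3$ this follows from the semigroup property and \eqref{gauss}. Otherwise we may assume $r\ge t/3$, since the assumptions are stable under transposition. With $q=x^{-1}y$,
\[
(P_rK)(x,y)=\frac12\int\big[p_r(qw)+p_r(q\,\iota w)-2p_r(q)\big]K(w)\,dw .
\]
Let $\sigma$ be a unit speed geodesic from $e$ to $w$, with $\dot\sigma=\sum b_iX_i$. The curve $\iota\sigma$ has controls $-b_i$. So the bracket equals
\[
\int_0^{|w|}\sum_ib_i(s)\big[X_ip_r(q\sigma_s)-X_ip_r(q\,\iota\sigma_s)\big]ds ,
\]
which is at most $C|w|^2\max_{i,j}\sup_{d(q,q')\le|w|}|X_jX_ip_r(q')|$ in absolute value. In this supremum $|q'|^2\ge|q|^2/2-|w|^2$. By \eqref{gauss}, for every large $A$ the bracket is therefore bounded by
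\[
C|w|^2r^{-1-Q/2}e^{-|q|^2/(2Ar)}e^{|w|^2/(Ar)}.
\]
As $r\ge h$, we can fix $A$ so that $\int|w|^2e^{|w|^2/(Ar)}p_{ah}(w)\,dw\le Ch$. Hence $|P_rK|\le C(h/t)p_{a''t}$ for some $a''$. Composing with $P_{r'}$ ends the proof.
\end{proof}

\subsection{Moment estimates}
We come to the main estimate of the section.

\begin{proposition}\label{prop-main}
Let $\eta$ be admissible with $[\cC_\eta]_\ga\le L$. For all $k\ge0$ and $p\ge2$ there are $a,C$, depending only on $n,\ga,k,p,L$, such that
\begin{equation}\label{main}
\|U^k_{s,t}(x,y)\|_p\le C\tau^{k\ga}p_{a\tau}(x,y),\qquad \tau=t-s\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
All $L^p$ norms are equivalent on Gaussian polynomials of degree at most $k$, so it suffices to treat $p=2$. The case $k=0$ is clear. Let $k\ge1$ and assume \eqref{main} at all lower orders. By \eqref{gauss} we may use a common value of $a$ for these orders. We bound the variance and then the mean.

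\smallskip\noindent\emph{Step 1: The variance.}
Let $\mathcal H$ be the Hilbert space with norm
\[
\|f\|_{\mathcal H}^2=\iint f(r,w)f(r',w')\,\cC_\eta(r-r',w'^{-1}w),
\]
and let $\Phi(r,w)$ be the derivative \eqref{der}. The Gaussian Poincar\'e inequality reads $\operatorname{Var}U^k_{s,t}(x,y)\le\E\|\Phi\|^2_{\mathcal H}$. The induction hypothesis with $p=4$ gives
\[
\|\Phi(r,w)\|_2\le C\tau^{(k-1)\ga}p_{a(t-r)}(x,w)\,p_{a(r-s)}(w,y).
\]
Split $(s,t)$ into the intervals $[s+R^2,s+2R^2]$ and $[t-2R^2,t-R^2]$, where $R^2=2^{-l}\tau$ and $l\ge2$. Let $J$ be one of them. Put $z=y$ in the first case and $z=x$ in the second. By \eqref{gauss} and the triangle inequality,
\[
\|\Phi(r,w)\|_2\le C\tau^{(k-1)\ga}p_{a'\tau}(x,y)\,p_{a'R^2}(w,z),\qquad r\in J .
\]
Partition $\Heis$ into cells $V$ of diameter at most $R$, each containing a ball of radius $R/4$. The integral of $|\cC_\eta|$ over $(J\times V)^2$ is at most $CR^{Q+2}\cdot LR^{Q-2+4\ga}$. Therefore
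\[
\big(\E\|\Phi\one_{J\times V}\|_{\mathcal H}^2\big)^{1/2}\le CR^{Q+2\ga}\sup_{J\times V}\|\Phi\|_2 .
\]
We have $\sum_VR^Q\sup_Vp_{a'R^2}(\cdot,z)\le C$ and $\sum_JR^{2\ga}\le C\tau^\ga$. The triangle inequality in $L^2(\Omega;\mathcal H)$ now bounds the standard deviation of $U^k_{s,t}(x,y)$ by $C\tau^{k\ga}p_{a'\tau}(x,y)$.

\smallskip\noindent\emph{Step 2: The mass of the mean.}
By admissibility $\E U^k_{s,t}=m_{t-s}$ for some even kernels $m_t$. By \eqref{chen} and the induction hypothesis, for $s+t\le1$,
\begin{equation}\label{defect}
|m_{s+t}-P_tm_s-m_tP_s|=\Big|\sum_{0<j<k}\E\big[U^j_{s,s+t}U^{k-j}_{0,s}\big]\Big|\le C(s+t)^{k\ga}p_{a(s+t)} .
\end{equation}
Integrating, we get
\begin{equation}\label{add}
|\bar m_{s+t}-\bar m_s-\bar m_t|\le C(s+t)^{k\ga}.
\end{equation}
Thus $\phi(t)=\bar m_t/t$ satisfies $|\phi(t)-\phi(t/2)|\le Ct^{k\ga-1}$. We claim that
\begin{equation}\label{mass}
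|\bar m_t|\le Ct^{k\ga},\qquad 0<t\le1 .
\end{equation}
If $k>N_0$, then $k\ga>1$, and $\phi(0+)=0$ by \eqref{crude}. Summing over the scales $2^{-l}t$ gives \eqref{mass}.

If $k\le N_0$, then $k\ga<1$, and $\phi(1)=0$ by the choice of the $c_j$. Summing from scale $1$ downwards gives \eqref{mass} for $t=2^{-l}$. For general $t$, remove its binary digits one at a time with \eqref{add}, and use that $\bar m_{0+}=0$ by \eqref{crude}. The errors form a geometric series, which proves \eqref{mass}.

\smallskip\noindent\emph{Step 3: The rest of the mean.}
Set $\hat m_t=m_t-\bar m_tP_t$ and $K_t=\hat m_t-P_{t/2}\hat m_{t/2}-\hat m_{t/2}P_{t/2}$. These kernels are even and have integral zero. By \eqref{defect} and \eqref{add}, $|K_t|\le Ct^{k\ga}p_{at}$. With $h_l=2^{-l}t$, iterating the definition of $K_t$ yields
\[
\hat m_t=\sum_{l<j}\ \sum_{0\le i<2^l}P_{t-(i+1)h_l}K_{h_l}P_{ih_l}+\sum_{0\le i<2^j}P_{t-(i+1)h_j}\hat m_{h_j}P_{ih_j}.
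\]
Lemma \ref{lem-cancel} gains a factor $2^{-l}$ at level $l$, which compensates for the number of terms. So level $l$ contributes at most $Ch_l^{k\ga}p_{a't}$. In the same way, \eqref{crude} shows that the last sum is at most $C_\eta h_jp_{a't}$, which vanishes as $j\to\infty$. Hence $|\hat m_t|\le Ct^{k\ga}p_{a't}$. Together with \eqref{mass} and Step 1, this closes the induction.
\end{proof}

\section{Existence and uniqueness of pathwise solutions}\label{sec3}

We now show that finitely many of the operators $U^k$ determine the solution in a continuous way, and then we remove the mollification.

\subsection{Operators on weighted spaces}
Fix an integer horizon $T$, and $\ell>0$ such that $e^{-\ell|x|}u_0$ is bounded. For $t\in[0,T]$, let $E_t$ be the Banach space of continuous functions with finite norm
\[
\|f\|_{E_t}=\sup_xe^{-(\ell+t)|x|}|f(x)| .
\]
For $I=[s,t]$ we write $\|\cdot\|_I$ for the operator norm from $E_s$ to $E_t$, and $U^k_I=U^k_{s,t}$. By \eqref{gauss},
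\begin{equation}\label{Pnorm}
\|P_{|I|}\|_I\le1+C|I|^{1/2}.
\end{equation}
Let $\cD$ be the set of intervals $[j2^{-m},(j+1)2^{-m}]\subset[0,T]$ with integers $j,m\ge0$. The left and right halves of $I$ are denoted by $I^-$ and $I^+$. We put $\beta=\ga/2$, so that $\beta<\frac12$.

\begin{lemma}\label{lem-op}
Let $\eta$ be admissible with $[\cC_\eta]_\ga\le L$, and let $k\ge1$. Then $\sup_{I\in\cD}|I|^{-k\beta}\|U_I^k\|_I$ has moments of all orders, with bounds that depend on $\eta$ only through $L$.
\end{lemma}

\begin{proof}
Let $I=[s,t]$, $\tau=|I|$, $t_l=t-2^{-l}\tau$ and $h_l=2^{-l-1}\tau$. Telescoping $P_{t-t_l}U^k_{s,t_l}$ and using \eqref{chen}, we obtain
\[
U^k_If(x)=\sum_{l\ge0}P_{h_l}Z_lf(x),\qquad Z_l=\sum_{j=1}^kU^j_{t_l,t_{l+1}}U^{k-j}_{s,t_l}.
\]
Take $p$ large and $\sigma=(Q+1)/p$, and define
\[
F_l(w)=\int|Z_l(w,y)|e^{(\ell+T)d(w,y)}dy,\qquad Y_l=\big\|(1+|\cdot|)^{-\sigma}F_l\big\|_{L^p(\Heis)} .
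\]
Proposition \ref{prop-main} gives $\|F_l(w)\|_p\le Ch_l^\ga\tau^{(k-1)\ga}$ for all $w$. Since $\sigma p>Q$, the same bound holds for $\|Y_l\|_p$. If $\|f\|_{E_s}\le1$, H\"older's inequality and \eqref{gauss} give
\begin{align*}
|P_{h_l}Z_lf(x)|&\le e^{(\ell+s)|x|}\int p_{h_l}(x,w)e^{(\ell+T)d(x,w)}F_l(w)\,dw\\
&\le Ce^{(\ell+s)|x|}(1+|x|)^\sigma h_l^{-Q/(2p)}Y_l .
\end{align*}
Moreover $(1+|x|)^\sigma\le C\tau^{-\sigma}e^{\tau|x|}$. Summing over $l$, we find that the $L^p(\Omega)$ norm of $\|U^k_I\|_I$ is at most $C\tau^{k\ga-\sigma-Q/(2p)}$. For $p$ large, $\sum_{I\in\cD}\E\big(|I|^{-k\beta}\|U^k_I\|_I\big)^p$ is therefore bounded.
\end{proof}

\subsection{Solutions driven by an expansion}
This subsection is deterministic.

\begin{definition}\label{def-sol}
A family of operators $A=(A_I)_{I\in\cD}$ is an \emph{$M$-expansion} if for all $I\in\cD$,
\[
\|A_I-P_{|I|}\|_I\le M|I|^\beta,\qquad\|A_I-A_{I^+}A_{I^-}\|_I\le M|I|^3 .
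\]
A continuous function $u$ on $[0,T]\times\Heis$ with $\sup_t\|u_t\|_{E_t}<\infty$ is a \emph{solution driven by $A$} if, for some $C$,
\[
\|u_t-A_Iu_s\|_{E_t}\le C|I|^3\qquad\text{for all }I=[s,t]\in\cD .
\]
\end{definition}

\begin{lemma}\label{lem-sew}
An $M$-expansion drives exactly one solution $u$ with initial value $u_0\in E_0$. For dyadic rationals $s<t$ one has $u_t=S_{s,t}u_s$, where the operators $S_{s,t}$ depend only on $A$ and satisfy
\begin{equation}\label{SP}
\|S_{s,t}-P_{t-s}\|_{[s,t]}\le C_M(t-s)^\beta .
\end{equation}
Give the set of $M$-expansions the topology of norm convergence of each $A_I$. Then $S_{s,t}$ depends continuously on $A$, and so does $u$ in the norm $\sup_t\|u_t\|_{E_t}$.
\end{lemma}

\begin{proof}
\emph{Step 1: The propagator.}
Define $A^0_I=A_I$ and $A_I^{m+1}=A^m_{I^+}A^m_{I^-}$. By \eqref{Pnorm} there is $\tau_0=\tau_0(M)$ such that $\|A_I\|_I\le2$ and $3M|I|^3\le1$ whenever $|I|\le\tau_0$. For such $I$ we claim that $\|A^m_I-A_I\|_I\le3M|I|^3$, and hence that $\|A_I^m\|_I\le3$. Indeed, if this holds at rank $m$, then
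\[
\|A^{m+1}_I-A_I\|_I\le(3+2)\cdot3M(|I|/2)^3+M|I|^3\le3M|I|^3 .
\]
It follows by induction that
\[
\|A^{m+1}_I-A^m_I\|_I\le6\max_\pm\|A^m_{I^\pm}-A^{m-1}_{I^\pm}\|_{I^\pm}\le(3/4)^mM|I|^3 .
\]
So $A^m_I$ converges to a limit $S_I$, uniformly over $M$-expansions, and $S_I=S_{I^+}S_{I^-}$. Taking products defines $S_{s,t}$ for all dyadic rationals $s<t$. It is continuous in $A$, and $\|S_I-A_I\|_I\le C_M|I|^3$ for all $I\in\cD$.

In particular \eqref{SP} holds on $\cD$. A general $[s,t]$ is a union of intervals of $\cD$ with at most $\max(2,T)$ of each length. Telescoping the corresponding product and using \eqref{Pnorm} gives \eqref{SP}.

\smallskip\noindent\emph{Step 2: Existence and continuity.}
Set $u_t=S_{0,t}u_0$ for dyadic $t$. By \eqref{SP},
\begin{equation}\label{uP}
\|u_t-P_{t-s}u_s\|_{E_t}\le C_M(t-s)^\beta\|u_0\|_{E_0}.
\end{equation}
For each dyadic $s$, the function $P_{t-s}u_s(x)$ is continuous on $[s,T]\times\Heis$. Hence \eqref{uP} shows that $u$ has zero oscillation at every point. It thus extends to a continuous function, which is a solution. Taking $s$ in a fixed fine grid in \eqref{uP} reduces the continuity of $u$ in $A$ to that of finitely many $S_{0,s}$.

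\smallskip\noindent\emph{Step 3: Uniqueness.}
Let $u$ be a solution. For $I=[s,t]\in\cD$ with $|I|\le\tau_0$, set $r_m(I)=\|u_t-A^m_Iu_s\|_{E_t}$. Then $r_{m+1}(I)\le r_m(I^+)+3r_m(I^-)$. So $r_m(I)\le C4^m8^{-m}\to0$, and $u_t=S_Iu_s$.
\end{proof}

\subsection{Application to the Gaussian noise}
Fix an integer $N$ with $(N+1)\beta\ge3$. For admissible $\eta$ set
\[
A_I(\eta)=\sum_{k=0}^NU_I^k(\eta).
\]
By \eqref{chen}, $A_{I^+}A_{I^-}-A_I$ is the sum of the $U^i_{I^+}U^j_{I^-}$ with $i,j\le N<i+j$. So Lemma \ref{lem-op} shows that $A(\eta)$ is an $M$-expansion for a random $M$, with $\E M$ bounded in terms of $[\cC_\eta]_\ga$. We will see that $A(\xi_\ep)$ converges to an expansion $A(\xi)$. By a \emph{solution of \eqref{pam}} we mean a solution driven by $A(\xi)$ on every $[0,T]$.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: $u_\ep$ is driven by $A(\xi_\ep)$.}
Fix $\ep$ and a realization of $\eta=\xi_\ep$. Constants in this step may depend on both. Since $C_\ep=\sum_{j\le N_0}c_j$, the value $u_\ep(t,x)$ is the right hand side of \eqref{defU} with $\la=1$ and $f=u_\ep(s,\cdot)$. Let $\tau=t-s$ and
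\[
Z=\sup_{s\le r\le t}|\eta(r,B_{t-r})|+\sum_j|c_j|\le C\big(1+|x|+\diam B([0,\tau])\big)^{1/4},
\]
where we used \eqref{growth}. The exponential in \eqref{defU} is at most $e^{\tau Z}$. With $s=0$ and \eqref{exit}, this gives $\sup_t\|u_\ep(t,\cdot)\|_{E_t}<\infty$. As $N+1\ge4N_0$, every term of degree larger than $N$ in the exponential has at least four factors. The sum of these terms is thus at most $(\tau Z)^4e^{\tau Z}$. By \eqref{exit}, for $I=[s,t]\in\cD$,
\[
|u_\ep(t,x)-A_Iu_\ep(s,\cdot)(x)|\le C\tau^4(1+|x|)e^{(\ell+s+\tau/2)|x|}\le C\tau^3e^{(\ell+t)|x|}.
\]

\smallskip\noindent\emph{Step 2: Convergence.}
Let $\xi_\ep,\xi'_{\ep'}$ be as in Lemma \ref{lem-cov}. Choose $\sigma>0$ such that their two covariances and two cross covariances are within $\sigma^2$ of $\cC$ in the norm $[\cdot]_\ga$. By that lemma we can arrange that $\sigma\to0$ as $\ep,\ep'\to0$. The fields
\[
\eta_r=\xi_\ep+\frac r\sigma(\xi'_{\ep'}-\xi_\ep),\qquad0\le r\le1,
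\]
are admissible, and $[\cC_{\eta_r}]_\ga\le C$ as soon as $\sigma\le1$. The map $r\mapsto A_I(\eta_r)$ is a polynomial of degree at most $N$, and $\eta_\sigma=\xi'_{\ep'}$. Lagrange interpolation at the points $i/N$ gives
\[
\E\|A_I(\xi'_{\ep'})-A_I(\xi_\ep)\|_I\le C\sigma\sum_{i=0}^N\E\|A_I(\eta_{i/N})\|_I\le C\sigma .
\]
Hence each $A_I(\xi_\ep)$ converges in probability to an operator $A_I(\xi)$, which does not depend on the mollifier. By Fatou's lemma, $A(\xi)$ is an $M$-expansion with $\E M<\infty$. The constants $M$ of the expansions $A(\xi_\ep)$ are tight, so Lemma \ref{lem-sew} and Step 1 prove (a).

\smallskip\noindent\emph{Step 3: Positivity.}
The operators $S_{s,t}$ attached to $A(\xi)$ are limits of Feynman--Kac operators, so they preserve positivity. Choose $x_0$ and $R_0>0$ such that $u_0>0$ on the closed ball $\mathsf B(R_0)$ of center $x_0$. Fix $R_1>R_0$, and let $R\in[R_0,R_1]$ and $\tau=t-s\le R_0^2/4$.

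Take a continuous $f$ with $\one_{\mathsf B(R-\sqrt\tau)}\le f\le\one_{\mathsf B(R)}$. Every point of $\mathsf B(R+\sqrt\tau)$ lies within $3\sqrt\tau$ of the center of a ball of radius $\sqrt\tau$ on which $f=1$. So $P_\tau f\ge2c$ on $\mathsf B(R+\sqrt\tau)$, with $c=c(n)>0$. By \eqref{SP}, $S_{s,t}f\ge c$ on that ball once $\tau$ is below a random threshold depending on $R_1$. Therefore
\[
\min_{\mathsf B(R+\sqrt\tau)}u_t\ge c\min_{\mathsf B(R)}u_s ,
\]
first for dyadic $s,t$ and then by continuity for all $s,t$ close enough. Given $t>0$, apply this $m$ times with $\tau=t/m$ and $m$ large. We find that $u_t>0$ on the ball of radius $\min(R_1,R_0+\sqrt{mt})$. Since $m$ and $R_1$ are arbitrarily large, (b) follows.

\smallskip\noindent\emph{Step 4: Size of the constant.}
If $\theta>\frac12$ the sum \eqref{Cep} is empty. Let $\theta\le\frac12$. We have $\cC_{\xi_\ep}(t,x)\asymp(\ep^2+|t|)^{-\zeta}(\ep+|x|)^{4\alpha-Q}$, so \eqref{gauss} gives
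\[
c_2\asymp\int_0^1(1-t)(\ep^2+t)^{2\theta-2}dt .
\]
This has the order announced in (c). Next let $3\le k\le N_0$ and $Y_t=\int_0^t\xi_\ep(r,B_{t-r})dr$. In \eqref{defU} take $s=0$ and $f=1$, then take the expectation and the logarithm. Proposition \ref{prop-main} gives $|\kappa_k(Y_t)/k!-tc_k|\le Ct^{k\ga}$. For $t=\ep^2$ all $L^p$ norms of $Y_t$ are $O(\ep^{2\theta})$. Hence $|c_k|\le C\ep^{2k\ga-2}$, which is $o(\ep^{4\theta-2})$ because $\ga>\frac23\theta$. This proves (c).
\end{proof}

\begin{remark}
Parts (a) and (b) only use the invariances of the noise and the bound $\int_{D_R}|\cC|\le CR^{Q-2+4\theta}$ for bounded $R$. They thus hold for every time covariance dominated by $C|t|^{-\zeta}$, as allowed in \cite[Definition 4.8]{BCHOTW}.
\end{remark}

\section{Nonexistence for critical and supercritical noises}\label{sec4}

This section proves Theorem \ref{thm2}, so that $\theta\le0$ from now on. We write $\int v_\ep\,d\nu$ as a polymer partition function, and show that its logarithm is unlikely to fall in any given bounded interval. Constants may depend on $\mathsf K$, $u_0$ and $\rho$, but all estimates are uniform in $\nu$.

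\subsection{Polymer formulation}
Set $T=\ep^{-2}$ and $\la=\ep^{2\theta}=T^{|\theta|}$. By scaling, $\eta(t,x)=\ep^{2-2\theta}\xi_\ep(\ep^2t,\delta_\ep x)$ has the law of $\xi_1$. It satisfies \eqref{growth}, and its covariance is
\begin{equation}\label{prod}
\cC_\eta(t,x)=(\chi*|\cdot|^{-\zeta})(t)\,k(x)\le C|t|^{-\zeta}.
\end{equation}
Here $\chi$ is a smooth, even, compactly supported probability density, and $k$ is continuous with $0<k\le k(e)$.

We define a probability measure $\mu_0$ on paths $b:[0,t_b]\to\Heis$. Draw $(t,x)$ from the normalized measure $\nu$, set $t_b=Tt$ and $b_{t_b}=\delta_{1/\ep}x$, and let $b$ run backwards from there as a Brownian motion. Then $c_0T\le t_b\le CT$ for some $c_0>0$, and $|b_{t_b}|\le C\sqrt T$. Let $\mu$ be the probability measure proportional to $u_0(\delta_\ep b_0)\mu_0(db)$. Since $P_tu_0\ge c$ and $P_t(u_0^2)\le C$ on $\mathsf K$,
\begin{equation}\label{mu}
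\mu(f)\le C\mu_0(f^2)^{1/2}.
\end{equation}
By \eqref{FK}, $\log\int v_\ep\,d\nu$ differs by a deterministic constant from
\[
F=\log\mu(e^H),\qquad\text{where}\quad H(b)=\la\int_0^{t_b}\eta(r,b_r)\,dr .
\]
So we have to prove that
\begin{equation}\label{goal}
\sup_{a\in\R}\PP(|F-a|\le M)\longrightarrow0\qquad\text{as }T\to\infty .
\end{equation}

Write $\langle f\rangle=e^{-F}\mu(fe^H)$ for the polymer measure, and define the coarse length
\[
\cL(b)=\sum_{i\ge1}\diam b\big([i-1,i]\cap[0,t_b]\big).
\]
Then $\sup|b|\le C\sqrt T+\cL$. By \eqref{exit} and the Markov property, $\mu_0(e^{s\cL})\le e^{C_sT}$ for every $s>0$.

Suppose that, for a given realization of $\eta$ and some $W\ge T$,
\begin{equation}\label{HW}
|H(b)|\le W+C\cL(b)\qquad\text{for all }b .
\end{equation}
Then $F\ge-CW$ by Jensen's inequality and \eqref{mu}. Using \eqref{mu} again and the Cauchy--Schwarz inequality, we get for every set of paths $\mathcal B$ and a large constant $C_1$,
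\begin{equation}\label{rare}
\langle\one_{\mathcal B}\rangle\le e^{CW}\mu_0(\mathcal B)^{1/4},\qquad\text{and in particular}\qquad\langle\one_{\{\cL>C_1W\}}\rangle\le e^{-W}.
\end{equation}

\subsection{An anti-concentration lemma}
For a deterministic set of paths $\cG$ with $\mu(\cG)>0$, let $F_\cG=\log\mu(e^H\one_\cG)$.

\begin{lemma}\label{lem-anti}
Let $(g(b))_{b\in\cG}$ be a measurable centered field with bounded variances, jointly Gaussian with $H$. Set $\Gamma(b,b')=\E[g(b)H(b')]$. Assume that for some $\sigma\ge0$ and all $b,b'\in\cG$,
\[
\Gamma(b,b)\ge1,\qquad\Gamma(b,b')+\Gamma(b',b)\le\Gamma(b,b)+\Gamma(b',b')+2\sigma .
\]
Then for all $a\in\R$ and $M>0$,
\[
\PP(|F_\cG-a|\le M)\le4e^M\Big(\sigma+\E\sup_\cG|g|\Big).
\]
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle_\cG$ denote the average over two independent paths $b,b'$ with law $e^{H-F_\cG}\one_\cG\,\mu$. Put $\mathcal S=\langle\Gamma(b,b)\rangle_\cG$ and $\mathcal O=\langle\Gamma(b,b')\rangle_\cG$. The assumptions give $\mathcal S\ge1$ and $\mathcal S-\mathcal O\ge-\sigma$.

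Let $\psi(s)=(1+e^{-s})^{-1}$, so that $\frac14e^{-|s|}\le\psi'(s)\le\psi(s)\le1$. Below, $\psi$ and $\psi'$ are evaluated at $F_\cG-a$. Apply Gaussian integration by parts to $\E[g(b)\,\psi\,e^{H(b)-F_\cG}]$, and integrate over $b\in\cG$ against $\mu$. This gives
\[
\E\big[\psi\,\langle g(b)\rangle_\cG\big]=\E\big[\psi\mathcal S+(\psi'-\psi)\mathcal O\big]
=\E\big[\psi'\mathcal S+(\psi-\psi')(\mathcal S-\mathcal O)\big]\ge\E\psi'-\sigma .
\]
The left hand side is at most $\E\sup_\cG|g|$, and the claim follows.
\end{proof}

Observe that $F-F_\cG=-\log\langle\one_\cG\rangle$. To prove \eqref{goal} it is therefore enough to find, for each $\sigma>0$, sets $\cG$ and fields $g$ as in the lemma such that
\begin{equation}\label{task}
\langle\one_\cG\rangle\to1\ \text{ in probability},\qquad\E\sup_\cG|g|\to0 .
\end{equation}

\subsection{The supercritical case}
Here $\la$ is a positive power of $T$, and $g$ will be a multiple of $H$.

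\begin{proof}[Proof of Theorem \ref{thm2} for $\theta<0$]
With probability tending to one, $\Xi\le\sqrt{\log T}$ in \eqref{growth}. On this event,
\[
|H|\le C\la T\log(T+\cL)\le C\la T\Big(\log(\la T)+\frac{\cL}{\la T}\Big),
\]
so \eqref{HW} holds with $W=C\la T\log T$.

Let $h=\la^{-2/3}$ and $J=\lfloor c_0T/h\rfloor$. Let $\cG$ be the set of paths such that $\cL\le C_1W$, and such that $\diam b([(j-1)h,jh])\le1$ for at least half of the indices $j\le J$. By \eqref{exit}, the second condition fails with $\mu_0$-probability at most
\[
2^J\big(Ce^{-1/(Ch)}\big)^{J/2}\le e^{-c\la^{4/3}T}.
\]
Since $W=o(\la^{4/3}T)$, relation \eqref{rare} gives $\langle\one_\cG\rangle\to1$ in probability.

The covariance $\cC_\eta$ is positive, and bounded below on $D_1$. Hence for $b\in\cG$,
\[
\operatorname{Var}H(b)\ge V:=c\la^2h^2J\asymp\la^{4/3}T .
\]
Take $g=H/V$. Then $\Gamma$ is a covariance with $\Gamma(b,b)\ge1$, so Lemma \ref{lem-anti} applies with $\sigma=0$. The paths of $\cG$ stay in a ball of radius polynomial in $T$. So \eqref{growth} gives
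\[
\E\sup_\cG|g|\le C\la T\sqrt{\log T}/V\le C\la^{-1/3}\sqrt{\log T}\to0 .
\]
This proves \eqref{task}.
\end{proof}

\subsection{The critical case}
Now $\la=1$ and the previous bound no longer tends to zero. We show instead that the polymer stays almost still during some time interval of length slightly below $\log T$. Because $\zeta<1$, the noise collected during such a rest has a standard deviation much larger than $\sqrt{\log T}$. This provides the field $g$.

\begin{proof}[Proof of Theorem \ref{thm2} for $\theta=0$]
Fix $\sigma>0$, and choose $r_0\in(0,1]$ such that $k(x)\ge k(e)/(1+\sigma)$ for $|x|\le r_0$. Constants may depend on $\sigma$. Fix $\varkappa\in(\frac1{2-\zeta},1)$ and set
\[
R=\lceil(\log T)^\varkappa\rceil,\qquad S=\lceil(\log T)^{1/\zeta}\rceil,\qquad A=\sqrt{\log\log T}.
\]
For large $T$ we then have
\begin{equation}\label{scales}
R\le S,\qquad A^2R=o(\log T),\qquad R^{\zeta/2-1}\sqrt{\log T}\to0 .
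\end{equation}
Consider the blocks $I_j=[(j-1)R,jR]$ for $1\le j\le J=\lfloor c_0T/R\rfloor$, and write $x_j=b_{jR}$. We say that $b$ \emph{rests} in block $j$ if $d(b_r,x_j)\le r_0$ for all $r\in[jR-R/2,jR]$. Let $\cG$ be the set of paths with $\cL\le T^2$ which rest in at least one block.

\smallskip\noindent\emph{Step 1: The environment is moderate along every path.}
Define
\[
\eta^*(r,x)=\sup_y\big(|\eta(r,y)|-d(x,y)/S\big),\qquad Y_i(x)=\int_{(i-1)S}^{iS}\eta^*(r,x)\,dr .
\]
The field $\eta^*$ is stationary, dominates $|\eta|$, and is $1/S$-Lipschitz in $x$. Since $\sqrt{\log(2+|y|)}\le\sqrt{\log2S}+\sqrt{|y|/S}$, relation \eqref{growth} gives $\eta^*(0,e)\le\Xi\sqrt{\log2S}+\Xi^2$. Hence $\E Y_i(x)\le CAS$.

The variable $Y_i(x)$ is the supremum of $\int(\pm\eta(r,y_r)-d(x,y_r)/S)\,dr$ over countably many piecewise constant choices of the sign and of $y_r$. By \eqref{prod}, these Gaussian variables have variances at most $CS^{2-\zeta}$. Gaussian concentration yields
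\[
\PP\big(Y_i(x)\ge CAS+sS\big)\le e^{-cs^2S^\zeta}\le T^{-cs^2}.
\]
Take $s=A+|x|/T$, and sum over $i\le CT$ and over $x$ in a maximal $1$-separated subset of $\Heis$. The sum is at most $CT^{Q+1-cA^2}$, which tends to $0$. Each $Y_i$ is $1$-Lipschitz. So with probability tending to one,
\[
Y_i(x)\le S(CA+|x|/T)\qquad\text{for all }x\in\Heis\text{ and }i\le CT .
\]
We work on this event in Steps 1 and 2. Comparing $b_r$ with $b_{(i-1)S}$ on $[(i-1)S,iS]$, we obtain for every path
\begin{equation}\label{env}
|H(b)|\le\int_0^{t_b}\eta^*(r,b_r)\,dr\le CAT+C\cL(b).
\end{equation}
Thus \eqref{HW} holds with $W=CAT$. By \eqref{rare}, the polymer measure of $\{\cL>C_1W\}$ tends to zero.

\smallskip\noindent\emph{Step 2: The polymer rests.}
Suppose that $\cL(b)\le C_1W$. By \eqref{env} and $R\le S$,
\[
\sum_{j\le J}\Big(\int_{I_j}\eta^*(r,x_j)\,dr+d(x_{j-1},x_j)\Big)\le CAT .
\]
So at least half of these terms are at most $C_2AR$, for a suitable constant $C_2$. We call the corresponding blocks \emph{good}. This property depends only on $\eta$ and on the points $x_j$.

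Under the polymer measure, condition on $x_0,\dots,x_J$ and on the path after time $JR$. The restrictions of $b$ to the blocks are then independent. The law in block $j$ is proportional to $e^{H_j}\bQ$, where $H_j=\int_{I_j}\eta(r,b_r)dr$ and $\bQ$ is the Brownian bridge measure between $x_j$ and $x_{j-1}$, with total mass $p_R(x_j,x_{j-1})$.

Let $j$ be good. Then $|H_j|\le C_2AR+D'+D''$, where $D'$ and $D''$ are the diameters of $b$ on the two halves of $I_j$. On each half, $\bQ$ has density at most $\sup p_{R/2}\le C$ with respect to a Brownian motion started at the adjacent endpoint. Since $e^{D'+D''}\le e^{2D'}+e^{2D''}$, relation \eqref{exit} gives
\begin{equation}\label{Q1}
\bQ(e^{|H_j|})\le e^{CAR}.
\end{equation}

Next we have $\bP_e(\sup_{r\le R/2}|B_r|\le r_0)\ge e^{-CR}$. To see this, let $P^0_t$ be the semigroup killed outside the ball of center $e$ and radius $r_0/2$. Let $\phi\ge0$ be a test function in that ball with $\int\phi^2=1$. The spectral theorem and Jensen's inequality give $\int\phi\,P^0_t\phi\ge e^{-Ct}$. So from some starting point the motion survives up to time $t$ with probability at least $ce^{-Ct}$, and left invariance gives the claim. Combining it with \eqref{gauss} and $d(x_{j-1},x_j)\le C_2AR$, we get
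\begin{equation}\label{Q2}
\bQ(\text{rest})\ge e^{-CR}\inf_{d(y,x_j)\le r_0}p_{R/2}(y,x_{j-1})\ge e^{-CA^2R}.
\end{equation}

By the Cauchy--Schwarz inequality, \eqref{Q1}, \eqref{Q2} and \eqref{scales}, the conditional probability of resting in a good block is
\[
\frac{\bQ(e^{H_j}\one_{\text{rest}})}{\bQ(e^{H_j})}\ge\frac{\bQ(\text{rest})^2}{\bQ(e^{-H_j})\,\bQ(e^{H_j})}\ge e^{-CA^2R}\ge T^{-1/2}.
\]
Hence the paths with at least $J/2$ good blocks and no rest have polymer measure at most $(1-T^{-1/2})^{J/2}$, which tends to $0$. Together with Step 1, this shows that $\langle\one_\cG\rangle\to1$ in probability.

\smallskip\noindent\emph{Step 3: The field $g$.}
Let $\varphi$ be a smooth probability density supported in $[-\frac13,-\frac16]$. The Fourier transform of $|r|^{-\zeta}$ is a multiple of $|\cdot|^{\zeta-1}$. So a suitable multiple $f$ of $(-\partial_r^2)^{(1-\zeta)/2}\varphi$ satisfies $|\cdot|^{-\zeta}*f=\varphi$. This function is bounded and is $O(|r|^{\zeta-2})$ at infinity, so it is integrable. Set
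\[
f_j(r)=R^{\zeta-2}f(r/R-j),\qquad\varphi_j=\chi*|\cdot|^{-\zeta}*f_j=\chi*\big(R^{-1}\varphi(\cdot/R-j)\big).
\]
For large $T$, the function $\varphi_j$ is a probability density supported in $[jR-R/2,jR]$. Define
\[
g_j(x)=\frac{1+\sigma}{k(e)}\int_\R f_j(r)\eta(r,x)\,dr .
\]
For $b\in\cG$ let $g(b)=g_j(x_j)$, where $j$ is the first block in which $b$ rests. By \eqref{prod},
\[
\Gamma(b,b')=\frac{1+\sigma}{k(e)}\int\varphi_j(r)\,k(x_j^{-1}b'_r)\,dr\le1+\sigma ,
\]
and $\Gamma(b,b)\ge1$ by the choice of $r_0$. So the assumptions of Lemma \ref{lem-anti} hold.

Finally, the field $g_j$ has covariance $C(\int f_j\varphi_j)\,k(y^{-1}x)$, and $\int f_j\varphi_j\le CR^{\zeta-2}$. It is therefore distributed as $\eta(0,\cdot)$ multiplied by a constant of size $O(R^{\zeta/2-1})$. The paths of $\cG$ stay in $\{|x|\le2T^2\}$, which is covered by polynomially many unit balls. A union bound over these balls and over $j\le J$ gives
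\[
\E\sup_\cG|g|\le CR^{\zeta/2-1}\sqrt{\log T}.
\]
This tends to zero by \eqref{scales}. We have proved \eqref{task}, and with it Theorem \ref{thm2}.
\end{proof}

\end{document}
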